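\documentclass[12pt]{article}
\usepackage{a4wide,amsmath,amsthm,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\D}{\Delta}
\renewcommand{\L}{\Lambda}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\title{A Short Proof of Bose-Einstein Condensation for Interacting Systems with a One-Particle Spectral Gap}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}\noindent
Lauwers, Verbeure and Zagrebnov showed that a homogeneous Bose gas with an integrable pair potential of positive type condenses once the zero mode is lowered by a large enough gap. We give a short, self-contained proof from one operator inequality, one trial vector and Jensen's inequality. No interacting model has to be solved. The proof covers all dimensions and all chemical potentials. In the range of the original theorem it gives an explicit minimal gap which is independent of the chemical potential.
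\end{abstract}

\section{Introduction}

Bose-Einstein condensation (BEC) in an interacting gas is easier to establish when the lowest one-particle level is isolated. Buffet, de Smedt and Pul\'e \cite{BSP} used such a gap to treat potentials with Van der Waals scaling. Lauwers, Verbeure and Zagrebnov \cite{LVZ,LVZletter} then obtained BEC for a fixed potential in the ordinary thermodynamic limit. They solve the mean-field Bose gas with and without a gap, estimate the true interaction in its Gibbs state, and compare four pressures. Recent preprints \cite{OA1,OA2} report BEC without a gap, for dilute gases with repulsive finite-range interactions at low temperature. That is a different regime, and we make no use of them.

This note proves the theorem of \cite{LVZ} without the mean-field gas. Putting all particles in the zero mode shows that the pressure grows at least quadratically with the gap. Without a condensate, however, the gap could not raise the pressure at all.

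We use the model of \cite{LVZ}. Let $\L=[-L/2,L/2]^\nu$ have volume $V=L^\nu$ and periodic boundary conditions. For $k\in\L^*=(2\pi/L)\mathbb{Z}^\nu$ let $N_k$ be the occupation number of the mode $k$, and put $N_\L=\sum_kN_k$ and $T_\L=\sum_kk^2N_k$. The Hamiltonian on the boson Fock space is
\begin{equation}\label{H}
H_\L=T_\L-\D N_0-\mu N_\L+gU_\L,\qquad \D>0,\quad g>0,
\end{equation}
where $U_\L$ multiplies an $n$-particle wave function by $\sum_{i<j}v(x_i-x_j)$. The hypotheses on the potential are:
\begin{enumerate}
\item[(\textit{a})] $v\in L^1(\R^\nu)$ is real and of positive type, that is, $v(x)=\int\e^{\mathrm{i}qx}\,\dd m(q)=v(-x)$ for a finite positive measure $m$;
\item[(\textit{b})] $\hat v(q)=\int v(x)\e^{-\mathrm{i}qx}\,\dd x$ satisfies $\hat v(0)>0$ and $\hat v(q)\le\hat v(0)$ for all $q$.
\end{enumerate}
Let $\Xi_\L=\Tr\e^{-\beta H_\L}$, let $\langle-\rangle_\L$ be the Gibbs state, and define the condensate density by
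\begin{equation*}
\rho_0^\D(\beta,\mu)=\liminf_{L\to\infty}\frac{1}{V}\langle N_0\rangle_\L .
\end{equation*}
In \cite{LVZ} this quantity is written as a limit. The argument there, like ours, bounds the finite-volume densities from below and does not address their convergence. A bound on the lower limit applies to every limit point.

\begin{theorem}\label{theorem}
Let $v$ satisfy (a) and (b), and fix $\nu\ge1$, $g>0$, $\beta>0$ and $\mu\in\R$. There is a $\D_{min}$ such that $\rho_0^\D(\beta,\mu)>0$ for all $\D\ge\D_{min}$.

If $\nu\ge3$ and $\mu>g\hat v(0)\rho_c^P(\beta)$, where $\rho^P_c(\beta)$ is the critical density of the perfect Bose gas, one can take
\begin{equation*}
\D_{min}=\frac{gv(0)}{2}+\frac1\beta .
\end{equation*}
\end{theorem}

Theorem 1.1 of \cite{LVZ} is the existence of $\D_{min}$ under the two extra conditions of the second paragraph.

The tools are not new. Bounding the condensate by the response of the pressure to $\D$ is the starting point of \cite{LVZ}. Our operator inequality is Onsager's \cite{Onsager}, and is a linear form of the superstability bound of Lewis, Pul\'e and de Smedt \cite{LPS}. Playing such a bound against a fully condensed trial vector is a standard way to prove BEC for mean-field ground states, see e.g.\ \cite{Seiringer}. The closest argument we know is S\"ut\H{o}'s adaptation of the method of \cite{LVZ} to trapped gases \cite[Theorem 2]{Suto}. It uses the condensed vector at zero temperature, but at positive temperature it still estimates the interaction in a reference Gibbs state. Our observation is that for the model \eqref{H} the single vector suffices at every temperature.

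Section~\ref{prel} derives the operator inequality and recalls the pressure of the perfect gas. Section~\ref{proofs} proves the theorem, and section~\ref{disc} comments on it.

\section{Preliminaries}\label{prel}

Throughout we write
\begin{equation*}
\lambda=g\hat v(0)>0,\qquad b=gv(0)/2>0 .
\end{equation*}

\subsection{Superstable Potentials}

By (\textit{b}) and Plancherel's formula, every cube $Q$, with indicator $\chi_Q$, satisfies
\begin{equation}\label{cube}
\int_Q\!\int_Q v(x-y)\,\dd x\,\dd y=\int\hat v(q)\,|\hat\chi_Q(q)|^2\frac{\dd q}{(2\pi)^\nu}\le\hat v(0)\,|Q| .
\end{equation}

\begin{lemma}\label{onsager}
There are numbers $c_L\to1$ such that, for all large $L$ and all $s\ge0$,
\begin{equation}\label{ons}
gU_\L\ge(s-b)N_\L-c_L\frac{s^2}{2\lambda}V .
\end{equation}
\end{lemma}

\begin{proof}
Let $Q$ be the cube of side $L+2\sqrt L$ centred at the origin. It contains the ball of radius $\sqrt L$ around any $x\in\L$, so for such $x$
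\begin{equation*}
\int_Qv(x-y)\,\dd y\ \ge\ w_L:=\hat v(0)-\int_{|z|>\sqrt L}|v(z)|\,\dd z .
\end{equation*}
Since $w_L\to\hat v(0)$, we may assume $w_L>0$. Given $x_1,\dots,x_n\in\L$ and $t\ge0$, consider the real measure $\sigma=\sum_i\delta_{x_i}-t\chi_Q\,\dd x$. By (\textit{a}) we have $\iint v(x-y)\,\dd\sigma(x)\dd\sigma(y)=\int|\hat\sigma|^2\,\dd m\ge0$. Expanding the left side and using \eqref{cube} gives
\begin{equation*}
0\le\sum_{i<j}v(x_i-x_j)+\frac{v(0)}2n-t\,w_Ln+\frac{t^2}2\hat v(0)|Q| .
\end{equation*}
Multiply by $g$ and take $t=s/(gw_L)$. This is \eqref{ons} with $c_L=\hat v(0)^2|Q|/(w_L^2V)$, which tends to $1$.
\end{proof}

On each $n$-particle space $H_\L$ is a bounded perturbation of $T_\L$. It therefore has an orthonormal basis of eigenvectors, each with a definite particle number. Since $N_0\le N_\L$, the lemma with $s$ large gives $H_\L\ge T_\L+N_\L-\mathrm{const}\cdot V$. By the min-max principle $\Xi_\L$ is finite for every $\mu$, and hence so is $\langle N_\L\rangle_\L$.

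\subsection{Thermodynamics of the Perfect Bose Gas}

For $\alpha>0$ the pressure of the perfect gas at chemical potential $-\alpha$ is
\begin{equation*}
p^P_\L(\beta,-\alpha)=\frac1{\beta V}\ln\Tr\e^{-\beta(T_\L+\alpha N_\L)}=-\frac1{\beta V}\sum_{k\in\L^*}\ln\bigl(1-\e^{-\beta(k^2+\alpha)}\bigr).
\end{equation*}
This is a Riemann sum. Expanding the logarithm in the limiting integral, one finds in every dimension
\begin{equation}\label{pP}
\lim_{L\to\infty}p^P_\L(\beta,-\alpha)=\frac1{\beta(4\pi\beta)^{\nu/2}}\sum_{j\ge1}\frac{\e^{-j\beta\alpha}}{j^{1+\nu/2}}\ \le\ p_c^P(\beta):=\frac{\zeta(1+\nu/2)}{\beta(4\pi\beta)^{\nu/2}}<\infty .
\end{equation}
For $\nu\ge3$ the critical density is $\rho_c^P(\beta)=\zeta(\nu/2)/(4\pi\beta)^{\nu/2}$, so $p_c^P(\beta)\le\rho_c^P(\beta)/\beta$.

\section{Proofs of the Main Results}\label{proofs}

The theorem follows from an explicit lower bound on the condensate. We write $x_+=\max(x,0)$.

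\begin{lemma}\label{bound}
If $\D>0$ and $\mu+\D\ge0$, then
\begin{equation}\label{lb}
\D\,\rho_0^\D(\beta,\mu)\ge\frac{(\mu+\D)^2-(\mu+b)_+^2}{2\lambda}-p_c^P(\beta).
\end{equation}
\end{lemma}

\begin{proof}
Let $\Psi_n=V^{-n/2}$ be the state with $n$ particles, all in the zero mode, and take $n=\lceil(\mu+\D)V/\lambda\rceil$. By \eqref{cube} and $\lambda(n-1)/V\le\mu+\D$,
\begin{equation*}
(\Psi_n,H_\L\Psi_n)\le-(\mu+\D)n+\frac{\lambda n(n-1)}{2V}\le-\frac{\mu+\D}{2}\,n\le-\frac{(\mu+\D)^2}{2\lambda}V .
\end{equation*}
The lowest eigenvalue of $H_\L$ is at most this number, so
\begin{equation}\label{trial}
\frac1{\beta V}\ln\Xi_\L\ge\frac{(\mu+\D)^2}{2\lambda}.
\end{equation}

Now fix $s>(\mu+b)_+$, and put $\alpha=s-\mu-b>0$ and $C=c_Ls^2V/(2\lambda)$. Lemma~\ref{onsager} states that
\begin{equation}\label{op}
K:=T_\L+\alpha N_\L\le H_\L+\D N_0+C .
\end{equation}
Let $(\phi_j)$ be the eigenbasis of $H_\L$, with eigenvalues $E_j$. Then
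\begin{equation}\label{jensen}
\Tr\e^{-\beta K}\ge\sum_j\e^{-\beta(\phi_j,K\phi_j)}\ge\sum_j\e^{-\beta E_j}\,\e^{-\beta(\D(\phi_j,N_0\phi_j)+C)}\ge\Xi_\L\,\e^{-\beta(\D\langle N_0\rangle_\L+C)} .
\end{equation}
The first step is Jensen's inequality for the spectral measure of $K$ in $\phi_j$. The second is \eqref{op}. The third is Jensen's inequality for the probabilities $\e^{-\beta E_j}/\Xi_\L$. Taking logarithms and inserting \eqref{trial}, we get
\begin{equation*}
\frac{\D}{V}\langle N_0\rangle_\L\ge\frac{(\mu+\D)^2-c_Ls^2}{2\lambda}-p^P_\L(\beta,-\alpha).
\end{equation*}
Let $L\to\infty$, use \eqref{pP}, and then let $s\downarrow(\mu+b)_+$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theorem}]
The right side of \eqref{lb} tends to $+\infty$ as $\D\to\infty$, which proves the first assertion. If $\nu\ge3$, $\mu>\lambda\rho_c^P(\beta)$ and $\D\ge b+1/\beta$, then \eqref{lb} gives
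\begin{equation*}
\D\,\rho_0^\D(\beta,\mu)\ge(\D-b)\frac{\mu}{\lambda}-p_c^P(\beta)\ge\frac1\beta\Bigl(\frac\mu\lambda-\rho_c^P(\beta)\Bigr)>0 .\qedhere
\end{equation*}
\end{proof}

\section{Discussion}\label{disc}

The proof shows why neither the dimension nor the condition on $\mu$ matters for the existence of $\D_{min}$. The zero mode sees the chemical potential $\mu+\D$, so a large gap fills it for energetic reasons, whether or not the excited modes are saturated. The same mechanism is known in soluble models as non-conventional condensation \cite{BNZ}. It gives no information on the limit $\D\downarrow0$.

The argument also controls the excited particles. With $s=\mu+\D+b+\alpha$, the inequality \eqref{op} becomes $K\le H_\L-\D(N_\L-N_0)+C$. For $\mu+\D\ge0$, repeating \eqref{jensen} and letting $L\to\infty$ and then $\alpha\downarrow0$ gives
\begin{equation*}
\D\,\limsup_{L\to\infty}\frac1V\langle N_\L-N_0\rangle_\L\le\frac{b\,(2\mu+2\D+b)}{2\lambda}+p_c^P(\beta).
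\end{equation*}
Thus the excited density stays bounded as $\D\to\infty$, while $\rho_0^\D$ diverges by \eqref{lb}. The condensate fraction therefore tends to one.

As quantitative estimates, neither \eqref{lb} nor the explicit bound of \cite[Lemma 3.2]{LVZ} implies the other. For large $\mu$, ours is positive as soon as $\D>b$. Theirs requires $\D>b+\lambda\rho^P(\beta,-\D)$, where $\rho^P$ is the density of the perfect gas. On the other hand, if $g$ is small and both $\mu$ and $\D$ are of order $g$, theirs can be positive while ours is not. This is the cost of leaving the thermal cloud out of the trial state.

Finally, we have used the interaction as it is defined in \cite{LVZ}, with $v(x-y)$ restricted to $\L\times\L$. One may prefer the periodised potential $v_L(x)=\sum_{l\in\mathbb{Z}^\nu}v(x+lL)$. Suppose, for instance, that $|v(x)|\le\mathrm{const}\,(1+|x|)^{-\nu-\epsilon}$ for some $\epsilon>0$. Then $v_L$ is continuous and of positive type on the torus, its integral over $\L$ is $\hat v(0)$, and $v_L(0)\to v(0)$. The proof of Lemma~\ref{onsager} then works with $Q=\L$ and $c_L=1$, and with $gv_L(0)/2$ in place of $b$. The bound \eqref{lb} and the theorem are unchanged.

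\end{document}
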